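\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vis}[1]{[\![#1]\!]}
\newcommand{\Dim}{\mathrm{Dim}_{\mathbb H}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
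\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universality of valleys]{Universality of the Valleys of the Stochastic Heat Equation with Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the long-time scaling limit of the valleys of the stochastic heat equation
\[
\partial_t u=\tfrac12\partial_x^2u+\sigma(u)\dot W,\qquad t>0,\ x\in\R,
\]
where $\dot W$ is space-time white noise and $\sigma$ is Lipschitz, grows linearly, and is regularly varying at zero with index $\gamma>1$. From any initial data bounded away from zero and infinity, the solution decays like $t^{-1/(4\gamma-4)}$, up to a slowly varying factor. Under diffusive scaling it converges to a self-similar random field that depends on $\gamma$ alone. This gives a one-parameter family of universality classes, distinct from the Gaussian and KPZ classes. The result holds for all $\gamma>1$, including the range $\gamma>3/2$ in which the formal limit equation explodes. The upper tail of the limit has exponent exactly $4\gamma-3$. We also obtain the exact logarithmic asymptotics of the lower tail of $u$, uniformly in time, and compute the macroscopic Hausdorff dimension of the valleys. In contrast with the result of Ghosal and Yi for the parabolic Anderson equation, these valleys are multifractal.
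\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider the stochastic heat equation
\begin{equation}\label{eq:SHE}
\begin{cases}
\partial_t u(t,x)=\frac12\partial_x^2u(t,x)+\sigma(u(t,x))\dot W(t,x),& t>0,\ x\in\R,\\
u(0,x)=u_0(x),&x\in\R,
\end{cases}
\end{equation}
driven by space-time white noise and understood in the mild sense \cite{Wal86}. The initial datum is deterministic and measurable, with
\begin{equation}\label{eq:data}
0<\inf u_0\le\sup u_0<\infty .
\end{equation}
The mean of $u(t,x)$ never falls below $\inf u_0$. In an intermittent system, however, the mean is carried by rare tall peaks, and a typical point lies in a \emph{valley} where $u$ is close to zero. We ask how deep the valleys are, what the solution looks like inside them, and which features of $\sigma$ decide the answer.

For the parabolic Anderson equation, $\sigma(z)=z$, the answer comes from the KPZ equation. The field $\log u(t,\cdot)$ is centered at $-t/24$ and fluctuates by $t^{1/3}$ over distances $t^{2/3}$ \cite{ACQ11,QS23,Vir20}. Ghosal and Yi \cite{GY21} showed that its valleys are macroscopically monofractal. They raised the question of other parabolic stochastic PDEs, and suggested that monofractality is a general feature of multiplicative noise.

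Much less is known for nonlinear $\sigma$, where there are no exact formulas. Dissipation was established in \cite{CCKK17,KKMS20}, and Khoshnevisan, Kim and Mueller \cite{KKM22} proved that $u\le\exp(-ct^{1/3})$ on a long interval around the origin. These works assume that $\inf_{z>0}\sigma(z)/z>0$. This is a restriction precisely at the small values which make up the valleys. To our knowledge, when $\sigma'(0)=0$ neither the rate of decay on the line nor a scaling limit appears in the literature.

We treat this degenerate case. Throughout, $\sigma:[0,\infty)\to[0,\infty)$ is globally Lipschitz and positive on $(0,\infty)$, and for some $\gamma>1$,
\begin{equation}\label{eq:H}
\lim_{\eps\downarrow0}\frac{\sigma(\eps z)}{\sigma(\eps)}=z^\gamma\quad\text{for all }z>0,
\qquad\qquad \liminf_{z\to\infty}\frac{\sigma(z)}z>0 .
\end{equation}
Examples are $z\wedge z^\gamma$ and $z^2/(1+z)$. We assume no monotonicity, convexity or smoothness. Set
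\begin{equation}\label{eq:exponents}
\alpha:=\frac1{4(\gamma-1)},\qquad q:=4\gamma-3=1+\frac1\alpha,\qquad
v(t):=\inf\Big\{z>0:\frac{\sigma(z)}z\ge t^{-1/4}\Big\}.
\end{equation}
The function $v$ is finite for $t$ beyond some $t_*\geq1$. It is nonincreasing and regularly varying with index $-\alpha$, and $\sigma(v(t))=t^{-1/4}v(t)$. If $\sigma(z)=z^\gamma$ near zero, then $v(t)=t^{-\alpha}$ for large $t$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\gamma>1$ there is a random field $U_\gamma$ on $(0,\infty)\times\R$ such that, for every $\sigma$ as above and every $u_0$ satisfying \eqref{eq:data},
\[
\frac{u(Tt,\sqrt T\,x)}{v(T)}\ \Longrightarrow\ U_\gamma(t,x)\qquad\text{as }T\to\infty
\]
in the sense of finite-dimensional distributions in $(t,x)$. Each $U_\gamma(t,x)$ is a.s.\ positive and has finite mean. The field is stationary in $x$, and $\lambda^\alpha U_\gamma(\lambda t,\sqrt\lambda x)$ has the same law as $U_\gamma$ for every $\lambda>0$.
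\end{theorem}

Thus the rescaled valleys forget the initial datum, including its mean, and they forget everything about $\sigma$ except $\gamma$. No parameter of the equation is tuned with $T$. The field $U_\gamma$ is the increasing limit, as $K\to\infty$, of the solution with coefficient $z^\gamma$ that starts from $K$ and is reflected downwards at height $K$.

Our second result concerns the fractal geometry of the valleys. As in \cite{KKX18,GY21}, we stretch time by $\mathcal S_\beta(t,x):=(e^{t/\beta},x)$ and use the Barlow--Taylor dimension $\Dim$ (Definition~\ref{def:dim}). The relevant level sets turn out to be
\[
\mathcal V(a):=\big\{(t,x)\in(t_*,\infty)\times\R:\ u(t,x)<a\,v(t^3)\big\},\qquad a>0 .
\]
For $B>0$ and $0\le h\in L^2([0,1]\times\R)$, let $w^{h,B}$ be the bounded solution of $\partial_tw=\frac12\partial_x^2w-hw^\gamma$ with $w(0,\cdot)=B$. Define
\begin{equation}\label{eq:cgamma}
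\mathfrak c(B):=\inf\Big\{\tfrac12\|h\|_2^2:\ w^{h,B}(1,0)\le1\Big\},\qquad \mathfrak c_\gamma:=\lim_{B\to\infty}\mathfrak c(B).
\end{equation}
We will see that $0<\mathfrak c_\gamma<\infty$.

\begin{theorem}\label{thm:dim}
For all $a,\beta>0$,
\[
\Dim\big[\mathcal S_\beta(\mathcal V(a))\big]\overset{a.s.}{=}\max\big\{1,\ 2-\beta\,\mathfrak c_\gamma\,a^{-2(\gamma-1)}\big\}.
\]
\end{theorem}

The dimension takes every value in $[1,2)$ as $a$ or $\beta$ varies. So multiplicative noise does not by itself make the valleys monofractal under the maps $\mathcal S_\beta$. Theorem~\ref{thm:dim} rests on the first of the following tail estimates. Write
\[
\hbar(t,\eps):=\sqrt t\;\sigma(\eps)^2/\eps^2 .
\]

\begin{theorem}\label{thm:tails}
\textup{(a)} For every $\eta>0$ there is $\delta>0$ such that
\[
\big|\hbar(t,\eps)\log\P\big(u(t,x)<\eps\big)+\mathfrak c_\gamma\big|\le\eta
\]
for all $t>0$, $x\in\R$ and $\eps\in(0,\delta]$ with $\hbar(t,\eps)\le\delta$.

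\textup{(b)} As $a\downarrow0$, $\ \log\P(U_\gamma(1,0)<a)\sim-\mathfrak c_\gamma\,a^{-2(\gamma-1)}$.

\textup{(c)} There are $0<c<C<\infty$, depending only on $\gamma$, such that
\[
cK^{-(4\gamma-3)}\le\P\big(U_\gamma(1,0)>K\big)\le CK^{-(4\gamma-3)}\qquad\text{for all }K\ge1 .
\]
\end{theorem}

For large $t$, part (a) covers the whole range $\eps\ll v(t)$. Upper bounds on the lower tail of nonlinear equations go back to \cite{Mue91a,MN08}, and the quantity $\eps^2/\sigma(\eps)^2$ appears in the bounds of \cite{HKY24}. Sharp results have been available for $\sigma(z)=z$. See \cite{CG20,Tsa22,LT21} for the narrow wedge, and Pu \cite{Pu26} for flat data at a fixed time.

\begin{remark}\label{rem:blowup}
Formally, $U_\gamma$ solves $\partial_tU=\frac12\partial_x^2U+U^\gamma\dot W$ with $U(0,\cdot)=+\infty$. On a bounded interval this equation does not explode when $\gamma\le3/2$ \cite{Mue91b,Sal25}, and it can explode when $\gamma>3/2$ \cite{MS93,Mue00}. The same threshold appears in part (c), since $\E\,U_\gamma(1,0)^{2\gamma}<\infty$ exactly when $\gamma>3/2$. In that range $U_\gamma$ is \emph{not} a mild solution on any time interval. If it were, the stochastic integral would be square integrable and the mean would be constant, whereas the mean is a positive multiple of $t^{-\alpha}$. So one cannot prove Theorem~\ref{thm:main} by passing to the limit in the equation.
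\end{remark}

We do not treat the index $\gamma=1$, which contains the parabolic Anderson equation. Freezing $\sigma(u)/u$ in the KPZ decay rate suggests that the constant $1/24$ is recovered as follows.

\begin{conjecture}
As $\gamma\downarrow1$, $\ \alpha\,U_\gamma(1,0)^{-1/\alpha}\to\frac1{24}$ in probability.
\end{conjecture}

\subsection{Proof Ideas}

After rescaling, the coefficient tends to $z^\gamma$ and the initial datum tends to $+\infty$. A Cameron--Martin shift of the noise creates a superlinear absorption term, which brings the mean down from infinity. The barrier we use is the classical one for $\partial_tw=\Delta w-w^\gamma$ \cite{BF83}, and the loss of memory of the initial datum has a deterministic analogue in \cite{GV84}.

The main difficulty is that mass keeps escaping to heights at which the rescaled coefficient is no longer close to $z^\gamma$. Reflecting at height $K$ and letting $K\to\infty$ deletes this mass. That gives a lower bound for any limit, much like the minimal continuation after deterministic blow-up \cite{BC87}. We must show that none of the deleted mass comes back in the true equation.

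Let $\rho$ be the largest fraction of the deleted mass that can come back, over all stationary initial data and all times. Call an interval of radius $r$ \emph{overloaded} if it holds mass at least $Mr^{1-2\alpha}$, where $M$ is large. Both evolutions lose almost all the mass of such an interval within time $r^2$. We prove that overloaded intervals of a single small radius account for a fixed share of all the deleted mass. This improves $\rho$ to $(1-c)\rho$, and so $\rho=0$.

The same estimates give the upper tail. The natural time scale at height $K$ is $K^{1-q}$, so the flux of mass through that height is comparable to $K^q\,\P(U_\gamma>K)$. We show that this flux is of order one.

The lower tail is a small noise problem with parameter $\hbar$. For the upper bound we use F\"ollmer's drift \cite{Fol85,FW86} and a pathwise maximum principle. For the lower bound we shift the noise and estimate the first moment, as is done for the linear equation in \cite{Pu26}. The passage from tails to dimension follows the localization scheme of \cite{CJK13,KKX17,KKX18,GY21}.

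\subsection*{Outline}
Section~\ref{sec:prelim} collects the tools and constructs the reflected solutions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:univ}. Section~\ref{sec:frac} derives Theorem~\ref{thm:dim} from a lower tail estimate. That estimate and Theorem~\ref{thm:tails} are proved in Section~\ref{sec:tails}.

\section{Preliminaries}\label{sec:prelim}

Let $\hk_t$ and $P_t$ be the kernel and the semigroup associated with $\cH:=\partial_t-\frac12\partial_x^2$, and put $\G\varphi(t):=\int_0^tP_{t-s}\varphi(s)\,ds$. We work with a filtration $(\F_t)$ for the noise, in which $\F_0$ may carry independent randomness. Fix
\[
p>\max\{6,q\},\qquad \kappa:=(\gamma-1)/2 .
\]
Constants $c,C$ depend only on $\gamma$ and $p$ unless stated otherwise.

\subsection{Comparison Principles \& Maximal Inequality}

A \emph{coefficient} is a Lipschitz function $\varsigma:\R\to[0,\infty)$ that vanishes on $(-\infty,0]$. We specify it only on $[0,\infty)$. A \emph{datum} is a measurable $f\ge0$ with $P_tf<\infty$ for all $t>0$. A datum prescribed at time $s$ may be random and $\F_s$-measurable. Let $\sS^\varsigma_{s,t}f$ be the solution at time $t$ with coefficient $\varsigma$, started from $f$ at time $s$. For this and all other flows, we omit $s$ when $s=0$.

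\begin{proposition}[\cite{Mue91a,Shi94,CD15,CH19}]\label{prop:basic}
The solution exists, is unique, nonnegative and continuous for $t>s$, and has the flow property. It is a.s.\ nondecreasing in $f$. With $C$ depending on $p$ and $\mathrm{Lip}(\varsigma)$,
\begin{equation}\label{eq:moments}
\E[\sS^\varsigma_{s,t}f\mid\F_s]=P_{t-s}f,\qquad
\E[(\sS^\varsigma_{s,t}f)^p\mid\F_s]\le Ce^{C(t-s)}(P_{t-s}f)^p .
\end{equation}
\end{proposition}

Comparing two solutions with the one started from $f\vee g$ gives the contraction property
\begin{equation}\label{eq:contr}
\E\big[(\sS^\varsigma_{s,t}f-\sS^\varsigma_{s,t}g)^+\mid\F_s\big]\le P_{t-s}(f-g)^+ .
\end{equation}

We use the \emph{maximum principle} in the following form. Let $J$ be a compact interval or $\R$. Suppose $F$ is continuous and bounded above on $[t_1,t_2]\times J$, and $F\le0$ on the parabolic boundary. If $\cH F\le0$ in the sense of distributions on the interior of $\{F>0\}$, then $F\le0$.

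Let $X$ be an auxiliary Brownian motion with expectation $\mathbf E$. For a space-time function $g\geq0$, set
\[
\M_tg(x):=\mathbf E\sup_{0\le s\le t}g(s,x+X_{t-s}).
\]

\begin{lemma}\label{lem:max}
Let $\varphi$ be predictable with bounded $p$-th moments, and let $I(t,x)=\int_0^t\!\int\hk_{t-s}(x-y)\varphi(s,y)W(ds\,dy)$. Then
\begin{align}
\E\sup_{s\le t,\,|x-x_0|\le1}|I(s,x)|^p&\le C\int_0^t\!\!\int e^{-|y-x_0|}\,\E|\varphi(s,y)|^p\,dy\,ds,&&t\le1,\label{eq:max1}\\
\E\,\M_t(|I|^p)(x)&\le Ct^{p/4-1}\int_0^t\sup_y\E|\varphi(s,y)|^p\,ds,&&t>0.\label{eq:max2}
\end{align}
\end{lemma}

\begin{proof}
We use the factorization method of \cite{DKZ87}. Take $b\in(\frac3{2p},\frac14)$, and define $I_b$ like $I$ with the extra factor $(t-s)^{-b}$ in the integrand. Then $I(t)=\frac{\sin\pi b}\pi\int_0^t(t-r)^{b-1}P_{t-r}I_b(r)\,dr$. For $\theta\le1$ and $|x-x_0|\le1$, Jensen's inequality gives $|P_\theta I_b(r)(x)|^p\le C\theta^{-1/2}\int e^{-|y-x_0|}|I_b(r,y)|^pdy$. Since $b>\frac3{2p}$, H\"older's inequality in $r$ bounds the supremum in \eqref{eq:max1} by $C\int_0^t\!\int e^{-|y-x_0|}|I_b|^p$. Since $b<\frac14$, the Burkholder and Jensen inequalities give
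\[
\E|I_b(r,y)|^p\le C\int_0^r(r-s)^{-2b-1/2}P_{(r-s)/2}\big[\E|\varphi(s,\cdot)|^p\big](y)\,ds .
\]
Integration proves \eqref{eq:max1}. To get \eqref{eq:max2} for $t=1$, sum \eqref{eq:max1} over $x_0\in x+\Z$, weighted by the probability that $x+X$ visits $[x_0-1,x_0+1]$ by time $1$. Other values of $t$ follow by scaling.
\end{proof}

\subsection{Scaling \& Admissible Coefficients}

If $u$ has coefficient $\varsigma$, then $\eps^{-1}u(Tt,x_0+\sqrt Tx)$ solves the equation driven by a new white noise, with coefficient $T^{1/4}\eps^{-1}\varsigma(\eps z)$. For $\varsigma=\sigma$ this coefficient is
\begin{equation}\label{eq:scaling}
\sqrt{\hbar(T,\eps)}\;\frac{\sigma(\eps z)}{\sigma(\eps)},\qquad\text{and}\qquad\hbar(T,v(T))=1 .
\end{equation}
The choice $\eps=T^{-\alpha}$ sends $\varsigma$ to $\eps^{-\gamma}\varsigma(\eps\,\cdot)$ and so preserves $z^\gamma$. We call it the \emph{critical scaling}.

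\begin{definition}
A sequence of coefficients $\sigma_n$ and numbers $K_n\to\infty$ is \emph{admissible} if $\sigma_n(z)\to z^\gamma$ locally uniformly on $[0,\infty)$ and, for every $\kappa'\in(0,\gamma-1)$,
\[
\liminf_{n\to\infty}\ \inf_{z\ge1}\ \frac{\sigma_n(z)}{z\,(z\wedge K_n)^{\kappa'}}>0 .
\]
We then write $\sS^n:=\sS^{\sigma_n}$.
\end{definition}

Admissibility is preserved by critical scaling and by multiplying $K_n$ by a constant. It implies
\begin{equation}\label{eq:super}
\sigma_n(z)\ge\tfrac12z(z\wedge K_n)^\kappa\qquad\text{for all $z\ge1$ and all large $n$}.
\end{equation}
Indeed, an exponent $\kappa'>\kappa$ gives this for $z$ beyond a fixed threshold, and local uniform convergence gives it below the threshold.

If $\eps_n\to0$, then $\sigma_n=\sigma(\eps_n\cdot)/\sigma(\eps_n)$ and $K_n=\sup u_0/\eps_n$ are admissible. The convergence is \cite[Theorem~1.5.2]{BGT87}. Potter's bound \cite[Theorem~1.5.6]{BGT87} gives $z_0>0$ such that $\sigma_n(z)\ge\frac12z^{1+\kappa'}$ for $1\le z\le z_0/\eps_n$. For larger $z$, \eqref{eq:H} bounds $\sigma(\eps_nz)$ below by a multiple of $\eps_nz$, while $\sigma(\eps_n)\le\eps_n^{1+\kappa'}$ for large $n$.

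\subsection{Reflected Solutions}\label{sec:refl}

Reflected stochastic heat equations were introduced in \cite{NP92,DP93}. We give a direct construction on the line. Fix $K>0$, a coefficient $\varsigma$, and a locally finite set $\Pi\subset[s,\infty)$ containing $s$. Let $Y^\Pi$ start from $f$, evolve by $\sS^\varsigma$, and be replaced by $Y^\Pi\wedge K$ at each time in $\Pi$. By comparison, $Y^\Pi$ decreases when $\Pi$ grows. It satisfies \eqref{eq:contr}, since a cut does not increase the positive part of a difference. Define
\[
\sY^{K,\varsigma}_{s,t}f:=\lim Y^\Pi(t)
\]
along an increasing sequence of sets $\Pi$ with mesh tending to zero.

The limit does not depend on the sequence. If $\Pi$ has mesh $\delta$, then $Y^\Pi(r)\le\sS^\varsigma_{r',r}K$ for some $r'\in[r-\delta,r]$. An extra cut at time $r$ therefore lowers $\E Y^\Pi(t,x)$ by $O(\delta^{1/4})$. So finitely many extra cuts do not change the limit, and the limit lies a.s.\ below $Y^{\Pi'}(t,x)$ for every $\Pi'$.

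It follows that $\sY^{K,\varsigma}f\le K\wedge\sS^\varsigma f$. The map $\sY^{K,\varsigma}$ is nondecreasing in $f$ and $K$, satisfies \eqref{eq:contr}, and is covariant under translations and scaling. By \eqref{eq:contr}, it also inherits the flow property.

Take $s=0$. Let $I$ be the stochastic convolution of $\varsigma(Y^\Pi)$, and put $Z(t)=P_t(f\wedge K)+I(t)$. The field $\mathcal R=Z-Y^\Pi$ starts from zero, follows the heat flow between cuts, and becomes $\mathcal R\vee(Z-K)$ at a cut. Note that $P_{t-r}\M_rg\le\M_tg$ and $g(t,\cdot)\le\M_tg$. Induction over the cuts gives the Skorokhod bounds
\begin{equation}\label{eq:sko}
0\le\mathcal R(t)\le\M_t\big((Z-K)^+\big),\qquad|\mathcal R(t)-\mathcal R'(t)|\le\M_t|Z-Z'|,
\end{equation}
where primes refer to a second coefficient $\varsigma'$.

\begin{lemma}\label{lem:stab}
With $C$ depending only on $t$, $p$ and $\mathrm{Lip}(\varsigma)$,
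\[
\E\big|\sY^{K,\varsigma}_tf(x)-\sY^{K,\varsigma'}_tf(x)\big|^p\le C\sup_{[0,K]}|\varsigma-\varsigma'|^p .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sko} and \eqref{eq:max2}, the two cut processes satisfy
\[
\E|Y(t,x)-Y'(t,x)|^p\le C\int_0^t\sup_y\E|\varsigma(Y(s,y))-\varsigma'(Y'(s,y))|^pds .
\]
The integrand is at most $C\sup_y\E|Y-Y'|^p(s,y)+C\sup_{[0,K]}|\varsigma-\varsigma'|^p$, plus a multiple of $\sup_y\E((Y'(s,y)-K)^+)^p$. The last term tends to zero with the mesh, uniformly in $s\le t$. Apply Gronwall's lemma and let the mesh tend to zero.
\end{proof}

Let $\sY^K$ be the reflected flow with coefficient $\varsigma_K(z):=(z\wedge K)^\gamma$. By Lemma~\ref{lem:stab}, it can equally be built from $\varsigma_{K'}$ for any $K'\ge K$. Hence it increases with $K$, and we define
\[
\sU_{s,t}f:=\lim_{K\to\infty}\sY^K_{s,t}f .
\]
This map is monotone, satisfies \eqref{eq:contr} and $\E[\sU_{s,t}f\mid\F_s]\le P_{t-s}f$, has the flow property, and is covariant under translations and critical scaling. For an admissible sequence, $\sS^n_tf\ge\sY^{K,\sigma_n}_tf$, and the right side tends to $\sY^K_tf$ in $L^p(\P)$. Therefore, if $\sup_y\E f(y)<\infty$,
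\begin{equation}\label{eq:lsc}
\lim_{n\to\infty}\E\big(\sU_tf(x)-\sS^n_tf(x)\big)^+=0 .
\end{equation}

\subsection{Macroscopic Dimension \& Localization}

\begin{definition}[\cite{BT89,BT92}]\label{def:dim}
Let $\mathbb V_n=[0,e^n)\times[-e^n,e^n)$ and $\mathbb S_n=\mathbb V_n\setminus\mathbb V_{n-1}$. For $E\subset\R_+\times\R$, let $\nu_{n,d}(E)$ be the infimum of $\sum_i(e^{-n}\,\mathrm{side}(Q_i))^d$ over covers of $E\cap\mathbb S_n$ by upright squares $Q_i$ of side at least $1$. Then $\Dim E:=\inf\{d>0:\sum_n\nu_{n,d}(E)<\infty\}$.
\end{definition}

Let $u^{x,\ell}$ solve \eqref{eq:SHE} with the noise switched off outside the strip $\{|y-x|\le\ell\}$. Disjoint strips give independent fields. The next bound is a simple form of the localization in \cite{CJK13,KKX18}.

\begin{lemma}\label{lem:loc}
There is $C=C(\sigma,u_0)$ such that $\E|u(t,x)-u^{x,\ell}(t,x)|^2\le Ce^{Ct-\ell}$.
\end{lemma}

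\begin{proof}
Put $\Delta(t)=\sup_y\E|u-u^{x,\ell}|^2(t,y)/\cosh(y-x)$. Use the It\^o isometry, \eqref{eq:moments}, and $\one\{|y-x|>\ell\}\le2e^{-\ell}\cosh(y-x)$ to get
\[
\Delta(t)\le C\int_0^t(t-s)^{-1/2}e^{(t-s)/4}\big(\Delta(s)+e^{Cs-\ell}\big)ds .
\]
Gronwall's lemma completes the proof.
\end{proof}

\section{Universality of Valleys}\label{sec:univ}

A random datum $f$ is \emph{stationary} if its law is invariant under translations and $\av f:=\E f(0)<\infty$. Theorem~\ref{thm:main} follows from two propositions, in which $(\sigma_n,K_n)$ is any admissible sequence. The first says that solutions come down from infinity. The second says that the behavior of $\sigma_n$ at large heights leaves no trace.

\begin{proposition}\label{prop:down}
Let $f_n\le K_n$ be deterministic data, $\delta\in(0,1)$, $B\ge1$ and $L>0$. Then
\begin{equation}\label{eq:down1}
\limsup_{n\to\infty}\int_\delta^1\E\Big[L\wedge\int e^{-|y|}\big(\sS^n_sf_n(y)-B\big)^+dy\Big]ds\le C_\delta B^{-\kappa/2}.
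\end{equation}
Moreover, for every deterministic datum $f$,
\begin{equation}\label{eq:down2}
\limsup_{n\to\infty}\E\Big[L\wedge\int_0^1\sS^n_1f(y)\,dy\Big]\le C_1 .
\end{equation}
The constants do not depend on $L$, on $B$, on the data, or on the admissible sequence.
\end{proposition}

\begin{proposition}\label{prop:trunc}
For every stationary $f$, $t>0$ and $x\in\R$, we have $\sS^n_tf(x)\to\sU_tf(x)$ in probability.
\end{proposition}

We first deduce the theorem, and then prove the two propositions.

\subsection{Proof of Theorem~\ref{thm:main}}

Define
\[
U_\gamma(t,x):=\lim_{B\to\infty}\sU_tB(x)=\lim_{K\to\infty}\sY^K_tK(x).
\]
The two increasing limits agree because $\sY^K_tB\le\sY_t^KK\le\sU_tK$. Stationarity and self-similarity follow from the covariance of $\sU$. By \eqref{eq:lsc} and \eqref{eq:down2}, $\E U_\gamma(1,0)\le C_1$. Positivity will follow from Theorem~\ref{thm:tails}(b), whose proof does not use it.

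In view of \eqref{eq:scaling}, it suffices to prove the following claim, with all solutions driven by the same noise. If $f_n\le K_n$ are deterministic and $\inf f_n\to\infty$, then $u_n(t,x):=\sS^n_tf_n(x)$ converges to $U_\gamma(t,x)$ in probability. By translation and critical scaling we may take $(t,x)=(1,0)$.

For each $B$ we eventually have $f_n\ge B$. So \eqref{eq:lsc} gives $\E(U_\gamma(1,0)-u_n(1,0))^+\to0$. It remains to show that, for every $L$,
\begin{equation}\label{eq:upperL}
\limsup_n\E[L\wedge u_n(1,0)]\le\E[L\wedge U_\gamma(1,0)].
\end{equation}
Let $\delta<\frac14$ and $s\in[\delta,2\delta]$. Compare $u_n$ with $\sS^n_{s,\cdot}B$. By \eqref{eq:contr} and the conditional Jensen inequality,
\[
\E[L\wedge u_n(1,0)]\le\E\big[L\wedge\sS^n_{1-s}B(0)\big]+\E\big[L\wedge P_{1-s}(u_n(s)-B)^+(0)\big].
\]
Average over $s$, and note that $\hk_{1-s}(y)\le Ce^{-|y|}$. Proposition~\ref{prop:trunc} and \eqref{eq:down1} bound the left side of \eqref{eq:upperL} by
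\[
\frac1\delta\int_\delta^{2\delta}\E\big[L\wedge(1-s)^{-\alpha}U_\gamma(1,0)\big]ds+C_\delta B^{-\kappa/2}.
\]
Let $B\to\infty$ and then $\delta\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:down}}

The next lemma includes a noise strength $\hbar>0$ for use in Section~\ref{sec:tails}. For a bounded deterministic $h\ge0$ in $L^2(\R_+\times\R)$, let $\Q^h$ be the measure under which $\dot W+\hbar^{-1/2}h$ is a white noise. Denote its expectation by $\E^h$. If $u$ has coefficient $\sqrt\hbar\,\sigma_n$ and a deterministic datum $f\le K_n$, then $m:=\E^hu$ satisfies
\begin{equation}\label{eq:mean}
m(t)=P_tf-\G\big[h\,\E^h\sigma_n(u)\big](t),\qquad 0\le m\le K_n .
\end{equation}

\begin{lemma}\label{lem:barrier}
Suppose that \eqref{eq:super} holds, and that $h(t,x)=\sech x$ for $t\le t_1$, where $t_1\le1$. Then, for a constant $C_*=C_*(\gamma)$,
\[
m(t,x)\le\bar m(t,x):=C_*\,(t^{-1}\cosh x)^{1/\kappa},\qquad 0<t\le t_1 .
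\]
\end{lemma}

\begin{proof}
The function $\chi(z)=\frac12\int_0^z(y\wedge K_n)^\kappa dy$ is convex, and $\sigma_n\ge\chi-\chi(1)$. Since $m\le K_n$, Jensen's inequality gives $\cH m\le-c\,h\,m^{1+\kappa}$ where $m>2$. On the other hand, $\cH\bar m\ge-Ct^{-1}\bar m$ and $h\bar m^\kappa=C_*^\kappa t^{-1}$. For large $C_*$ we thus have $\cH(m-\bar m)\le0$ on $\{m>\bar m\}$. Since $\bar m\ge K_n$ for small $t$, the maximum principle applies.
\end{proof}

Take $\hbar=1$, $u=\sS^n f_n$ and $h(t,x)=\one\{t\le1\}\sech x$. By \eqref{eq:mean},
\[
0\le m(2,0)=P_{2-\delta}m(\delta)(0)-\int_\delta^1P_{2-s}\big[h\,\E^h\sigma_n(u(s))\big](0)\,ds .
\]
Lemma~\ref{lem:barrier} now gives $\E^h\int_\delta^1\!\int_0^1\sigma_n(u)\le C_\delta$ for large $n$. By \eqref{eq:super},
\[
(u\wedge K_n)^{1+\kappa}\le1+2\sigma_n(u),\qquad(u-K_n)^+\le2K_n^{-\kappa}\sigma_n(u).
\]
The density $d\P/d\Q^h$ has all moments, and its law does not depend on $n$. H\"older's inequality therefore yields, under $\P$ and for $j=0$,
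\[
\E\int_\delta^1\!\!\int_j^{j+1}(u\wedge K_n)^{1+\kappa/2}\le C_\delta,\qquad
\int_\delta^1\E\Big[\Big(\int_j^{j+1}(u(s)-K_n)^+\Big)^{1/2}\Big]ds\le C_\delta K_n^{-\kappa/2}.
\]
By translation, the same bounds hold for every $j\in\Z$. They imply \eqref{eq:down1}, because
\[
(u-B)^+\le B^{-\kappa/2}(u\wedge K_n)^{1+\kappa/2}+(u-K_n)^+
\]
and $L\wedge\sum_ja_j\le\sqrt L\sum_j\sqrt{a_j}$ for $a_j\geq0$.

For \eqref{eq:down2}, we may replace $f$ by $f_n=f\wedge K_n$ at a cost $\int_0^1P_1(f-K_n)^+\to0$. We have $P_{1-s}\one_{[0,1]}(y)\le Ce^{-|y|}$. Conditioning on $\F_s$ then gives
\[
\E\Big[L\wedge\int_0^1u(1)\Big]\le1+C\,\E\Big[L\wedge\int e^{-|y|}(u(s,y)-1)^+dy\Big].
\]
Average over $s\in[\frac12,1]$ and apply \eqref{eq:down1}. \qed

\subsection{Proof of Proposition~\ref{prop:trunc}}

The flow $\sS^n$ preserves $\av f$, but part of this mean is carried by events of vanishing probability. We need a notion of mass that ignores such events. For a sequence of stationary fields $e_n\ge0$ with $\sup_n\av{e_n}<\infty$, put
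\[
\vis{e_n}:=\sup_{L>0}\ \limsup_{n\to\infty}\ \E\Big[L\wedge\int_0^1e_n\Big].
\]
This quantity is monotone, positively homogeneous and subadditive, and it is at most $\limsup_n\av{e_n}$. For every integrable $\phi\ge0$,
\begin{equation}\label{eq:phi}
\sup_{L>0}\ \limsup_{n\to\infty}\ \E\Big[L\wedge\int\phi\,e_n\Big]\le\vis{e_n}\int\phi .
\end{equation}
For $\phi=\one_{[0,1/k]}$, this follows from stationarity and $\sum_{i=1}^k(L\wedge a_i)\le kL\wedge\sum_{i=1}^ka_i$. Subadditivity extends it to step functions with rational endpoints, and $\sup_n\av{e_n}<\infty$ extends it to all $\phi$. In particular, $\vis{\cdot}$ is unchanged by dilations of space.

For stationary $f$, define the \emph{loss} and the \emph{defect}
\[
\Lambda_t(f):=\av f-\av{\sU_tf},\qquad D_t(f):=\vis{(\sS^n_tf-\sU_tf)^+}.
\]
Both depend on $f$ only through its law. Since $\av{\sS^n_tf}=\av f$, \eqref{eq:lsc} gives $0\le D_t(f)\le\Lambda_t(f)$. Furthermore,
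\begin{equation}\label{eq:add}
\Lambda_{s+t}(f)=\Lambda_s(f)+\Lambda_t(\sU_sf),\qquad D_{s+t}(f)\le D_s(f)+D_t(\sU_sf).
\end{equation}
To get the inequality, insert the intermediate field $\sS^n_{s,s+t}\sU_sf$. Then use \eqref{eq:contr}, the conditional Jensen inequality, and \eqref{eq:phi} with $\phi=P_t\one_{[0,1]}$.

We will show that $D\equiv0$. Given $M\ge2$, let
\[
\Gamma_r(f):=\P\Big(\int_{-r}^rf\ge Mr^{1-2\alpha}\Big)
\]
be the probability that an interval of radius $r$ is overloaded. Let $\psi$ be the convex function equal to $z^p$ on $[0,1]$ and to $pz-p+1$ on $[1,\infty)$. Thus $z\wedge z^p\le\psi(z)\le p\,(z\wedge z^p)$. Put
\[
\Psi_K(f):=K\av{\psi(f/K)} .
\]
This decreases to $0$ as $K\to\infty$. For fixed $T>0$ and $f$, define
\[
A(K):=K^{q-1}\int_0^T\Psi_K(\sU_tf)\,dt,\qquad\Theta(r):=r^{-2-2\alpha}\int_0^{T-r^2}\Gamma_r(\sU_tf)\,dt .
\]
We need two further propositions.

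\begin{proposition}\label{prop:surgery}
For every $\eta\in(0,1)$ there is $M\ge2$ with the following property. For each $r>0$ and each stationary $f$, there is a stationary $f'\le f$ such that $\mu:=\av{f-f'}\ge r^{-2\alpha}\Gamma_r(f)$ and
\[
D_{r^2}(f)\le D_{r^2}(f')+\eta\mu,\qquad\Lambda_{r^2}(f)\ge\Lambda_{r^2}(f')+(1-\eta)\mu .
\]
\end{proposition}

\begin{proposition}\label{prop:flux}
For every $M\geq2$, every $T>0$ and every stationary $f$,
\[
\Lambda_T(f)\le C\liminf_{K\to\infty}A(K),\qquad\limsup_{K\to\infty}A(K)\le C_M\limsup_{r\to0}\Theta(r).
\]
The constants do not depend on $T$ or $f$.
\end{proposition}

Assume these for now. Let $\rho\in[0,1]$ be the least constant such that $D_t(f)\le\rho\Lambda_t(f)$ for all $t$ and all stationary $f$. Suppose that $\rho>0$. Proposition~\ref{prop:surgery} with $\eta=\rho/4$ gives, for all $r$ and $f$,
\begin{equation}\label{eq:gain}
D_{r^2}(f)\le\rho\Lambda_{r^2}(f')+\eta\mu\le\rho\Lambda_{r^2}(f)-\tfrac\rho2\,r^{-2\alpha}\Gamma_r(f).
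\end{equation}
Fix $T$, $f$ and $r<\sqrt T$. By averaging, there is $t_0\in[0,r^2)$ such that the times $t_k=t_0+kr^2$ satisfy
\begin{equation}\label{eq:grid}
r^{-2\alpha}\sum_{k\geq0:\ t_{k+1}\le T}\Gamma_r(\sU_{t_k}f)\ge\Theta(r).
\end{equation}
Partition $[0,T]$ at these times and apply \eqref{eq:add}. Use \eqref{eq:gain} on the intervals of length $r^2$, and $D\le\rho\Lambda$ on the two end intervals. This gives $D_T(f)\le\rho\Lambda_T(f)-\frac\rho2\Theta(r)$. By Proposition~\ref{prop:flux},
\[
D_T(f)\le\rho\Big(1-\frac1{2CC_M}\Big)\Lambda_T(f)
\]
for all $T$ and $f$. This contradicts the minimality of $\rho$, so $\rho=0$.

Finally, let $e_n=(\sS^n_tf-\sU_tf)^+$. By stationarity, $\E[1\wedge e_n(x)]\le\E[1\wedge\int_0^1e_n]\to0$. Together with \eqref{eq:lsc}, this proves Proposition~\ref{prop:trunc}. \qed

\subsubsection{Proof of Proposition~\ref{prop:surgery}}

By critical scaling we may take $r=1$. This changes the admissible sequence, but not the constant $C_1$ in \eqref{eq:down2}. Let $G$ be the union of all intervals $(x-1,x+1)$ with $\int_{x-1}^{x+1}f\ge M$, and set $f'=f\one_{G^c}$. Then
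\[
\mu=\tfrac12\E\int_{-1}^1f\one_G\ge\tfrac M2\,\Gamma_1(f)\ge\Gamma_1(f).
\]
Let $\mathcal E$ be the event that $G$ meets $[-R,R+1]$. On this event $\int_{-R-2}^{R+3}f\one_G\ge M$. Markov's inequality gives $\P(\mathcal E)\le(2R+5)\mu/M$.

Put $e_n=\sS^n_1f-\sS^n_1f'\ge0$. Condition on $f$, and apply \eqref{eq:down2} and the reverse Fatou lemma. We get
\[
\limsup_n\E\Big[L\wedge\int_0^1e_n;\ \mathcal E\Big]\le\limsup_n\E\Big[L\wedge\int_0^1\sS_1^nf;\ \mathcal E\Big]\le C_1\P(\mathcal E).
\]
Off $\mathcal E$, the set $G$ is at distance at least $R$ from $[0,1]$. So \eqref{eq:contr} gives
\[
\E\Big[\int_0^1e_n;\ \mathcal E^c\Big]\le\mu\int_{|y|\ge R}\hk_1(y)\,dy\le2e^{-R^2/2}\mu .
\]
Choosing $R$ and then $M$ large, we obtain $\vis{e_n}\le\eta\mu$. Since $\sU_1f\ge\sU_1f'$, it follows that $D_1(f)\le D_1(f')+\eta\mu$.

The same two bounds hold with $\sU_1f-\sU_1f'$ in place of $e_n$. The first follows from \eqref{eq:lsc}, and the second from \eqref{eq:contr} for $\sU$. Letting $L\to\infty$ gives $\av{\sU_1f-\sU_1f'}\le\eta\mu$, which is the claim for $\Lambda$. \qed

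\subsubsection{Proof of Proposition~\ref{prop:flux}}

Let $\tau_K:=K^{1-q}=K^{-1/\alpha}$. Step~I bounds the loss by the occupation of large heights. Step~II passes from large heights to large local averages. Step~III shows that a large local average becomes overloaded with positive probability.

\smallskip
\noindent\emph{Step I.} We claim that, for stationary $f$,
\begin{equation}\label{eq:onestep}
\Lambda_t(f)\le\av f-\av{\sY^K_tf}\le C\Psi_K(f)\qquad\text{for }t\le\tau_K .
\end{equation}
By scaling, take $K=1$. Put $g=f\wedge1$, so that $\av{f-g}\le\Psi_1(f)$ and $\av{g^p}\le\Psi_1(f)$. In the notation of \eqref{eq:sko}, since $(Z-1)^+\le|Z|^p$,
\[
\av g-\av{Y^\Pi(t)}=\av{\mathcal R(t)}\le C\,\E\,\M_t\big((P_\cdot g)^p\big)(0)+C\,\E\,\M_t(|I|^p)(0).
\]
The first term is at most $C\av{g^p}$, by Doob's inequality for the martingale $s\mapsto P_{t-s}g(X_s)$. The second obeys the same bound, by \eqref{eq:max2}, \eqref{eq:moments} and $\varsigma_1(Y^\Pi)\le\sS^{\varsigma_1}g$. This proves \eqref{eq:onestep}.

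The function $m(t)=\av{\sU_tf}$ is nonincreasing, and $m(t)-m(t+\tau_K)\le C\Psi_K(\sU_tf)$ by \eqref{eq:onestep}. Integrate over $[0,T]$ and divide by $\tau_K$ to get $m(\tau_K)-m(T)\le CA(K)$. Also $m(0)-m(\tau_K)\le C\Psi_K(f)\to0$. The first assertion of the proposition follows.

\smallskip
\noindent\emph{Step II.} Let $N\ge2$, $t\le\tau_{NK}$ and $g=f\wedge NK$. The function $K\psi(\cdot/K)$ is $p$-Lipschitz. By \eqref{eq:onestep} at height $NK$,
\[
\Psi_K(\sU_tf)\le\Psi_K(\sY^{NK}_tf)+C\Psi_{NK}(f).
\]
By \eqref{eq:moments} and scaling, the first and $p$-th moments of $\sY^{NK}_tf$ given $f$ are at most $P_tg$ and $C(P_tg)^p$. Hence
\begin{equation}\label{eq:smooth}
\Psi_K(\sU_tf)\le C\Psi_K(P_tg)+C\Psi_{NK}(f)\le C\Psi_K(f),
\end{equation}
where the last step uses Jensen's inequality. Define
\[
\pi_H(f):=\P\big(P_{\tau_H}(f\wedge H)(0)\ge H/N^2\big).
\]
For $0\le z\le N$ we have $\psi(z)\le N^{-p}\psi(Nz)+pN\one\{z\ge1/N\}$. Insert $z=P_tg/K$ with $t=\tau_{NK}$ in the first inequality of \eqref{eq:smooth}, and use Jensen's inequality again. With $C_0$ independent of $N$, we get
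\begin{equation}\label{eq:rec}
\Psi_K(\sU_{\tau_{NK}}f)\le C_0\big[N^{1-p}\Psi_{K/N}(f)+\Psi_{NK}(f)+NK\pi_{NK}(f)\big].
\end{equation}
Since $1<q<p$, we can fix $N$ with $C_0N^{q-p}\le\frac14$ and $C_0N^{1-q}\le\frac14$.

Define $A^L$ like $A$, with $\sY^L_tf$ in place of $\sU_tf$. Then $A^L\uparrow A$ as $L\to\infty$, and $A^L(K)\le TL^pK^{q-p}$ for $K\ge L$. Set
\[
\bar A(H):=H^q\int_0^{T-\tau_H}\pi_H(\sU_tf)\,dt .
\]
Apply \eqref{eq:rec} to the datum $\sY^L_tf$ and integrate over $t\le T-\tau_{NK}$. On the initial interval $[0,\tau_{NK}]$ use \eqref{eq:smooth}. Since $\sY^L\le\sU$, we obtain, for large $K$,
\[
A^L(K)\le\tfrac14A^L(K/N)+\tfrac14A^L(NK)+\bar A(NK)+C\Psi_K(f).
\]
Suppose the sum of the last two terms is at most $b$ for all $K\ge K_0$. Take $K'\in[K_0/N,K_0)$ and put $d_j=A^L(N^jK')-2b-2^{-j}A^L(K')$. This sequence is bounded, $d_0\le0$, and $d_j\le\frac14(d_{j-1}+d_{j+1})$ for $j\ge1$. Therefore $d_j\le0$ for all $j$. Since $A^L(K')\le pTK_0^{q-1}\av f$, we may let $L\to\infty$ and conclude that
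\begin{equation}\label{eq:AAbar}
\limsup_{K\to\infty}A(K)\le2\limsup_{H\to\infty}\bar A(H).
\end{equation}

\smallskip
\noindent\emph{Step III.} Put $\delta=N^{-2}$. Choose an integer $R\geq2$ with $\int_{|y|>R-1}\hk_1\le\delta/2$, and let $J=[-R,R]$. We claim that for every $M'$ there are $s\in(0,\frac12]$ and $c'>0$ such that
\begin{equation}\label{eq:growth}
\P\Big(\int_J\sU_sg\ge M'\Big)\ge c'\quad\text{for all deterministic $0\le g\le1$ with $P_1g(0)\ge\delta$}.
\end{equation}
Replacing $g$ by $g\one_J$, we may assume instead that $g$ is supported in $J$ and $\int g\ge\delta$. Let $\eta=\delta/(24R)$. We will choose $K\geq4$ and $\theta$ large, and then $s$ small.

Put $u=\sS^{\varsigma_K}g$. Let $\Q$ be the Girsanov measure under which $\dot W-h$ is a white noise, where
\[
h(t,y)=\frac\theta s\,\one\{t\le s,\ y\in J,\ u(t,y)\le K/2\}.
\]
Then $u=\omega+\tilde I$, where $\omega(t)=P_tg+\G[h\varsigma_K(u)](t)$ and $\tilde I$ is a stochastic convolution under $\Q$. We have $\E_\Q\int u(t)\le2R(1+\theta K^\gamma)$ and $\varsigma_K(u)^p\le K^{\gamma p-1}u$. Summing \eqref{eq:max1} over $x_0\in\Z$ gives $\E_\Q\sup_{[0,s]\times\R}|\tilde I|^p\le C_{K,\theta}\,s$. So for small $s$, the event $\mathcal E=\{\sup_{[0,s]\times\R}|\tilde I|\le\eta\}$ has $\Q(\mathcal E)\ge\frac12$. By the Cauchy--Schwarz inequality,
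\[
\P(\mathcal E)\ge\tfrac14\exp(-2R\theta^2/s)=:c' .
\]

We now work on $\mathcal E$. On $\{\omega>K/2+\eta\}$ we have $h=0$, and hence $\cH\omega=0$. Also $\omega\le K/2$ near $t=0$. The maximum principle gives $u\le K/2+2\eta\le K$ on $[0,s]\times\R$. So no cut at height $K$ has any effect, and $\sU_sg\ge\sY^K_sg=u(s)$.

For $t\le1$ and $\varphi\ge0$ we have $\int_JP_t\varphi\ge\frac13\int_J\varphi$. Since $P_tg\le1$, the set $\{y\in J:P_tg(y)\ge2\eta\}$ has measure at least $\delta/3-4R\eta=\delta/6$. On this set $u(t)\ge\eta$. There are two cases.
\begin{itemize}
\item For some $t\le s$, the set $\{y\in J:u(t,y)>K/2\}$ has measure at least $\delta/12$. Since $\omega(s)\ge P_{s-t}\omega(t)$, we get $\int_J\omega(s)\ge\frac\delta{36}(K/2-\eta)$.
\item Otherwise, at each time $t\le s$ we have $h\varsigma_K(u)\ge\theta\eta^\gamma/s$ on a subset of $J$ of measure $\delta/12$. Then $\int_J\omega(s)\ge\frac\delta{36}\theta\eta^\gamma$.
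\end{itemize}
Choose $K$ and $\theta$ so that both bounds exceed $M'+2R\eta$. This proves \eqref{eq:growth}.

The interval $J$ consists of $2R$ unit intervals. Take $M'=2R\cdot2^{2\alpha-1}M$ and condition on $f$. By \eqref{eq:growth} and stationarity, $c'\pi_1(f)\le2R\,\Gamma_{1/2}(\sU_sf)$ for every stationary $f$. By critical scaling,
\[
\pi_H(f)\le C_M\,\Gamma_r(\sU_{s\tau_H}f),\qquad r=\tfrac12\sqrt{\tau_H}.
\]
Apply this to $\sU_tf$ for $t\le T-\tau_H$. Then $t+s\tau_H\le T-r^2$ and $H^q=(2r)^{-2-2\alpha}$, so $\bar A(H)\le C_M\Theta(r)$. With \eqref{eq:AAbar}, this completes the proof. \qed

\section{Fractality of Valleys}\label{sec:frac}

We use the following local version of Theorem~\ref{thm:tails}(a). It is proved in Section~\ref{sec:tails}.

\begin{proposition}\label{prop:LT}
Let $t_n>0$, $x_n\in\R$, $\delta_n\ge0$ and $\eps_n>0$. Suppose that $\delta_n$, $\eps_n$ and $\hbar_n:=\hbar(t_n,\eps_n)$ tend to zero. Then
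\[
\hbar_n\log\P\Big(u(t,x)<\eps_n\text{ for some }t\in[(1-\delta_n)t_n,t_n],\ |x-x_n|\le\delta_n\sqrt{t_n}\Big)\longrightarrow-\mathfrak c_\gamma .
\]
\end{proposition}

Write $E=\mathcal S_\beta(\mathcal V(a))$, $\theta(a)=\beta\mathfrak c_\gamma a^{-2(\gamma-1)}$ and $t_k=\beta\log k$. By \eqref{eq:H} and \eqref{eq:exponents},
\begin{equation}\label{eq:hbarlevel}
\hbar\big(t,a\,v(t^3)\big)\sim a^{2(\gamma-1)}/t\qquad\text{as }t\to\infty .
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{thm:dim}}

Suppose that $E$ meets the square $[k-1,k)\times[j,j+1)$. Then $u<a\,v(t_{k-1}^3)$ somewhere in $[t_{k-1},t_k]\times[j,j+1]$. By Proposition~\ref{prop:LT} and \eqref{eq:hbarlevel}, this has probability at most $k^{-\theta(a)+o(1)}$ as $k\to\infty$, uniformly in $j$. Covering $E\cap\mathbb S_n$ by the unit squares that it meets, we get
\[
\E\,\nu_{n,d}(E)\le Ce^{n(1-d)}\sum_{k\le e^n+1}k^{-\theta(a)+o(1)} .
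\]
This is summable in $n$ whenever $d>\max\{1,2-\theta(a)\}$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:dim}}

Fix $\delta\in(0,1)$. In $[e^{n-1},e^n)$ choose $\lfloor\frac12e^{n(1-\delta)}\rfloor$ disjoint intervals of length $e^{n\delta}$, which we call blocks.

Suppose first that $\theta(a)<\delta$. Choose $a'<a''<a$ with $\theta(a')<\delta$. Fix an integer $k\in[e^{n-1},e^n)$ and a block $J$. Take $m=\lfloor e^{n\delta}/(3n^2)\rfloor$ points $x_i\in J$ at mutual distances at least $3n^2$. The variables $\xi_i=u^{x_i,n^2}(t_k,x_i)$ are independent. The level $v(t_k^3)$ is only polynomially small in $n$. So Lemma~\ref{lem:loc} gives, for each fixed $\eta>0$ and large $n$,
\[
\P\big(|\xi_i-u(t_k,x_i)|>\eta\,v(t_k^3)\big)\le e^{-n^2/2}.
\]
Together with Proposition~\ref{prop:LT}, this shows that $\P(\xi_i<a''v(t_k^3))\ge e^{-n\theta(a')-o(n)}$. Hence
\[
\P\big(E\cap(\{k\}\times J)=\varnothing\big)\le\exp\big(-e^{n(\delta-\theta(a'))-o(n)}\big)+me^{-n^2/2}.
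\]
There are at most $e^{2n}$ pairs $(k,J)$. By the Borel--Cantelli lemma, a.s.\ for all large $n$ we can select a point of $E$ in every $\{k\}\times J$.

This gives at least $ce^{n(2-\delta)}$ points of $E\cap\mathbb S_n$. A square of side $r\in[1,e^n]$ contains at most $2r(2+re^{-n\delta})\le6r^{2-\delta}$ of them. A larger square contributes at least $1$ to the sum defining $\nu_{n,2-\delta}$. Therefore $\nu_{n,2-\delta}(E)\ge c$ for all large $n$, and $\Dim E\ge2-\delta$. Letting $\delta\downarrow\theta(a)$ settles the case $\theta(a)<1$.

It remains to show that $\Dim E\ge1$ in every case. By Proposition~\ref{prop:LT}, we can fix one large $k$ with $\inf_x\P(u(t_k,x)<\frac a2v(t_k^3))>0$. Repeat the argument with this single $k$ and any $\delta\in(0,1)$. It gives $ce^{n(1-\delta)}$ points of $E\cap\mathbb S_n$, at most $3r^{1-\delta}$ of which lie in a square of side $r\in[1,e^n]$. Thus $\Dim E\ge1-\delta$ a.s. \qed

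\section{Tail Estimates}\label{sec:tails}

We begin with the deterministic problem \eqref{eq:cgamma}. For $t\le1$, the Cauchy--Schwarz inequality gives $|\G h|\le t^{1/4}\|h\|_2$. It also shows that $\G h$ is locally $\frac14$-H\"older continuous with constant $C\|h\|_2$. Picard iteration with the nonlinearity $\varsigma_B$, followed by the maximum principle, produces a unique solution $w^{h,B}$ with values in $[0,B]$. The maximum principle also shows that it increases with $B$ and that
\begin{equation}\label{eq:wstab}
|w^{h,B}-w^{h',B}|\le B^\gamma\,\G|h-h'|\le B^\gamma\|h-h'\|_2 .
\end{equation}
In particular, $\mathfrak c(B)$ is nondecreasing. For $\lambda>0$,
\begin{equation}\label{eq:wscale}
\lambda^{-1}w^{h,B}=w^{\lambda^{\gamma-1}h,\,B/\lambda}.
\end{equation}
Taking $B=2$ and $h'=0$ in \eqref{eq:wstab} shows that $\mathfrak c_\gamma>0$. For $h=\theta\sech x$, the barrier argument of Lemma~\ref{lem:barrier} gives $w^{h,B}\le C(\cosh x/(\theta t))^{1/(\gamma-1)}$ for every $B$. Taking $\theta$ large shows that $\mathfrak c_\gamma<\infty$.

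\subsection{Proof of Proposition~\ref{prop:LT}}

Rescale by \eqref{eq:scaling}. Then $u$ has coefficient $\sqrt{\hbar_n}\,\sigma_n$, where $(\sigma_n,K_n)$ is admissible. Its datum satisfies $f_n\le K_n$ and $\inf f_n\to\infty$. The event in question becomes
\[
\mathcal A_n=\big\{u<1\text{ somewhere in }[1-\delta_n,1]\times[-\delta_n,\delta_n]\big\}.
\]

\subsubsection{Upper bound}

Fix $B>2$ and $\eta\in(0,1)$, and put $R=1+\log(1/\eta)$. By comparison, we may replace $f_n$ by the constant $B$. We may also assume $\P(\mathcal A_n)>0$. Let $\Q=\P(\cdot\mid\mathcal A_n)$, whose relative entropy with respect to $\P$ is $-\log\P(\mathcal A_n)$.

F\"ollmer's representation \cite{Fol85,FW86} states that under a measure of finite relative entropy the noise acquires a predictable drift, and that half the mean squared $L^2$ norm of the drift equals the entropy. So there is a predictable $h$ such that $\dot W+\hbar_n^{-1/2}h$ is a white noise under $\Q$, and
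\begin{equation}\label{eq:follmer}
\tfrac12\E_\Q\|h\|_2^2=-\hbar_n\log\P(\mathcal A_n).
\end{equation}
Let $\zeta$ be the stochastic convolution of $\sqrt{\hbar_n}\,\sigma_n(u)\one\{u\le2B\}$ against this white noise. By \eqref{eq:max1}, the event $\mathcal E_n=\{|\zeta|\le\eta\text{ on }[0,1]\times[-R,R]\}$ satisfies $\Q(\mathcal E_n)\to1$.

In the weak form of the equation for $u-\zeta$, tested against $\varphi$, the only remaining stochastic integral has integrand $\sqrt{\hbar_n}\,\varphi\,\sigma_n(u)\one\{u>2B\}$. It vanishes a.s.\ on the event that $u<2B$ on the support of $\varphi$. Using a countable dense family of test functions, we find that $\Q$-a.s.
\[
\cH(u-\zeta)=-h\,\sigma_n(u)\qquad\text{on the open set }\{u<2B\}.
\]
For large $n$, we have $\sigma_n(z)\le y^\gamma+C_B\eta$ whenever $0\le y\le B$ and $z\le y+\eta$. Define $w=w^{h^+,B}$ pathwise, and on $[0,1]\times[-R,R]$ consider
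\[
F=w-(u-\zeta)-C_B\eta\,\G h^+-2(B+1)e^{-R+t/2}\cosh x .
\]
On $\mathcal E_n$, we have $F\le0$ on the parabolic boundary. Where $F>0$ we have $u<w+\eta<2B$, and so
\[
\cH F=-h^+w^\gamma+h\sigma_n(u)-C_B\eta h^+\le0 .
\]
Hence $F\le0$. Evaluate this at a point of the box defining $\mathcal A_n$ where $u<1$, and use the H\"older continuity of $w=B-\G[h^+w^\gamma]$. For large $n$ we get
\[
w(1,0)\le1+C_B'\eta\,(1+\|h\|_2)\qquad\text{$\Q$-a.s.\ on }\mathcal E_n .
\]
Let $\lambda=1+C'_B\eta(1+\sqrt{2\mathfrak c_\gamma})$. On $\mathcal E_n$, either $\frac12\|h\|_2^2\ge\mathfrak c_\gamma$ or $w(1,0)\le\lambda$. By \eqref{eq:wscale}, in both cases
\[
\tfrac12\|h\|_2^2\ge\lambda^{-2(\gamma-1)}\mathfrak c(B/\lambda).
\]
Insert this in \eqref{eq:follmer}. Letting $n\to\infty$, $\eta\to0$ and $B\to\infty$, in that order, gives $\limsup_n\hbar_n\log\P(\mathcal A_n)\le-\mathfrak c_\gamma$.

\subsubsection{Lower bound}

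Fix $\delta\in(0,\frac18)$, and let $\bar m$ be as in Lemma~\ref{lem:barrier}. Choose $B$ such that $P_{1-\delta}(\bar m(\delta)-B)^+(0)\le\delta$. By \eqref{eq:wscale} with $\lambda=1-4\delta$, and by truncation using \eqref{eq:wstab}, there is a bounded $h_0\ge0$ with
\[
w^{h_0,B}(1,0)\le1-3\delta,\qquad\tfrac12\|h_0\|_2^2\le(1-4\delta)^{-2(\gamma-1)}(\mathfrak c_\gamma+\delta).
\]
For $t\in[\delta,1]$, write $(\hat t,\hat x)=\big(\frac{t-\delta}{1-\delta},\frac x{\sqrt{1-\delta}}\big)$ and $w(t,x)=w^{h_0,B}(\hat t,\hat x)$. Define
\[
h(t,x)=\sech x\quad(t\le\delta),\qquad h(t,x)=\frac{h_0(\hat t,\hat x)}{1-\delta}\quad(\delta<t\le1),
\]
and $h=0$ afterwards. Then $\cH w=-hw^\gamma$ on $(\delta,1)\times\R$, and $\frac12\|h\|_2^2\le\mathfrak c_\gamma+C\delta$.

Let $m=\E^hu$ be as in \eqref{eq:mean}, with $\hbar=\hbar_n$. Lemma~\ref{lem:barrier} gives $m(\delta)\le\bar m(\delta)$. Let $\chi_B$ be the increasing convex function that equals $z^\gamma$ on $[0,B]$ and continues along its tangent at $B$. Local uniform convergence and \eqref{eq:super} give $\sigma_n\ge\chi_B-\eta_n$ on $[0,\infty)$, with $0\le\eta_n\to0$. By Jensen's inequality, $\cH m\le-h\chi_B(m)+\eta_nh$. On $\{m>w\}$ we have $\chi_B(m)\ge w^\gamma$. So the maximum principle on $[\delta,1]\times\R$ gives
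\[
m(t)\le w(t)+\eta_n\G h(t)+P_{t-\delta}(\bar m(\delta)-B)^+ .
\]
Thus $m(1,0)\le1-\delta$ for large $n$. By Markov's inequality, $\Q^h(u(1,0)<1)\ge\delta$.

Under $\Q^h$, the variable $\log(d\Q^h/d\P)$ is Gaussian with mean $\|h\|_2^2/(2\hbar_n)$ and variance $\|h\|_2^2/\hbar_n$. By Chebyshev's inequality,
\[
\P(\mathcal A_n)\ge\P(u(1,0)<1)\ge\frac\delta2\exp\Big(-\frac{\|h\|_2^2}{2\hbar_n}-\frac{C_\delta}{\sqrt{\hbar_n}}\Big).
\]
Let $n\to\infty$ and then $\delta\to0$. \qed

\subsection{Proof of parts (a) and (b) of Theorem~\ref{thm:tails}}

Part (a) is Proposition~\ref{prop:LT} with $\delta_n=0$, since the sequences there are arbitrary. For part (b), note that $\hbar(T,av(T))\to a^{2(\gamma-1)}$ as $T\to\infty$. Fix $\eta>0$ and take $a$ small. Part (a), the convergence in Theorem~\ref{thm:main}, and the portmanteau theorem give
\[
\P(U_\gamma(1,0)<a)\le e^{-(\mathfrak c_\gamma-\eta)a^{-2(\gamma-1)}},\qquad
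\P(U_\gamma(1,0)\le a)\ge e^{-(\mathfrak c_\gamma+\eta)a^{-2(\gamma-1)}}.
\]
These bounds imply (b). \qed

\subsection{Proof of part (c) of Theorem~\ref{thm:tails}}

Let $V=U_\gamma(1,0)$. By \eqref{eq:onestep} with $K=1$, we have $\E V\ge\av{\sU_1B}\ge B-CB^p$, which is positive for small $B$. Take $f=U_\gamma(1,\cdot)$ and $T=1$. By \eqref{eq:contr} and the flow property, $\sU_{1,1+t}f=U_\gamma(1+t,\cdot)$. Hence
\[
\Lambda_1(f)=(1-2^{-\alpha})\,\E V\in(0,\infty).
\]
Apply Proposition~\ref{prop:surgery} with $\eta=\frac12$ at the times in \eqref{eq:grid}, and sum using \eqref{eq:add}. This gives $\Theta(r)\le2\Lambda_1(f)$. Proposition~\ref{prop:flux} now shows that $A(K)$ stays between two positive constants for large $K$. By self-similarity, and since $\psi(\lambda z)\le p\lambda^p\psi(z)$ for $\lambda\geq1$, this means that
\[
cK^{-q}\le\E\,\psi(V/K)\le CK^{-q}\qquad\text{for large }K .
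\]
The upper bound gives $\P(V>K)\le CK^{-q}$ for all $K>0$. Integrating this tail yields, for $\theta\in(0,1)$,
\[
\E[\psi(V/K);V\le\theta K]\le C\theta^{p-q}K^{-q},\qquad
\E[\psi(V/K);V>K/\theta]\le C\theta^{q-1}K^{-q}.
\]
For a small fixed $\theta$, it follows that $\psi(1/\theta)\,\P(V>\theta K)\ge\frac c2K^{-q}$ for all large $K$. Since $q=4\gamma-3$, the proof is complete. \qed

\end{document}
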